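# Ultrapowers of Boolean algebras and irr, from one measurable cardinal

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 Consistent non-attainment**

[Given an inaccessible $\lambda$, we add, without changing cofinalities, a Boolean algebra $A$ of cardinality $\lambda$ with $\mathrm{irr}(A)=\lambda$ and no irredundant subset of cardinality $\lambda$. The cardinal $\lambda$ need not be Mahlo.]

**§2 Consistent inequality from one measurable**

[Relative to one measurable cardinal, it is consistent that for some Boolean algebra $A$ and some ultrafilter $D$ on a cardinal $\kappa$,
$$\mathrm{irr}(A^\kappa/D)=\kappa<\kappa^+=|\mathrm{irr}(A)^\kappa/D|,$$
where $|A|=\mathrm{irr}(A)$ is the first weakly inaccessible cardinal. The same $A$ and $D$ work for spread, incomparability and hereditary density.]

**§3 Necessity of the assumptions**

[The algebra cannot be smaller and the gap cannot be larger. The measurable cardinal is necessary, except possibly in the case left open by Donder's regularity theorem. We do not settle that case.]

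Monk [M2] asked whether $\mathrm{inv}(\prod_i B_i/D)<|\prod_i\mathrm{inv}(B_i)/D|$ is possible for various cardinal invariants. Magidor and Shelah [MgSh] treated length, and Shelah and Spinas [ShSi] treated spread, incomparability and several others. Shelah [Sh:703] treated irr, starting from a supercompact cardinal with a Mahlo cardinal above it. All three papers singularize a cardinal that is at least hypermeasurable, and use algebras of varying size above the index set. Here one measurable suffices, and there is a single algebra, smaller than the index set.

No result of [Sh:703] is used. Its forcing for the algebra appears to collapse cardinals (see 1.9), so §1 gives a different construction. The identity in 1.1(3) is modelled on its Claim 1.3(3). In §2, the passage from a Boolean ultrapower to an ordinary one follows Jin and Shelah [JiSh], who obtained successor-like ultrapowers of $\omega$ from a measurable. The approximations with iterated quantifiers are adapted from Hart, Laflamme and Shelah [HLSh].

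## §1 Consistent non-attainment

**1.1 Definition.** Let $B$ be a Boolean algebra.

1) A set $X\subseteq B$ is *irredundant* if no member lies in the subalgebra generated by the others. It is *ideal-independent* if no member lies in the ideal generated by the others. A sequence is *left-separated* if no term lies in the ideal generated by the later terms. The invariants $\mathrm{irr}(B)$, $s(B)$, $\mathrm{hd}(B)$ are the suprema of the cardinalities of these three kinds of object, and $\mathrm{Inc}(B)$ is the supremum for sets of pairwise incomparable elements; see [M2].

2) A relation $R\subseteq X^n$ is *$\theta$-unavoidable* if for every sequence $\langle y_\alpha:\alpha<\theta\rangle$ in $X$ there are $\alpha_0<\dots<\alpha_{n-1}$ with $(y_{\alpha_0},\dots,y_{\alpha_{n-1}})\in R$.

3) $R_B=\{(x,y,z)\in B^3: x=y\cap z\text{ or }x=y\cup z\}$.

A forcing is called $\lambda$-closed if every descending sequence of length $<\lambda$ has a lower bound.

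**1.2 Claim.** 1) If $R_B$ is $\theta$-unavoidable, then $B$ has no irredundant, ideal-independent or pairwise incomparable subset of cardinality $\theta$, and no left-separated sequence of length $\theta$.

2) An infinite ideal-independent set is irredundant, pairwise incomparable, and left-separated in any enumeration.

3) For regular $\lambda$, a $\lambda$-closed forcing preserves $\lambda$-unavoidability.

*Proof.* 1) Immediate.

2) Only irredundance needs checking. Suppose $x$ is generated by a finite set $Y$ of other members. Since $x\not\le\bigcup Y$, we have $x\cup\bigcup Y=1$. Any further member then contradicts ideal-independence.

3) Decide the terms of a counterexample one at a time along a descending sequence. The values decided form a counterexample in the ground model. $\square_{1.2}$

**1.3 Definition.** Let $c$ assign a natural number $c(\xi,\sigma)$ to each pair $\xi<\sigma<\lambda$. For $\sigma<\tau$ put $\Delta(\sigma,\tau)=\{\xi<\sigma:c(\xi,\sigma)\ne c(\xi,\tau)\}$. We call $c$ *good* if:

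- (a) every $\Delta(\sigma,\tau)$ is finite;
- (b) given $n<\omega$ and $\lambda$ pairwise disjoint nonempty finite subsets of $\lambda$, there are two of them, $a$ and $b$, with $\max a<\min b$ and $c(\xi,\tau)>n$ for all $\xi\in a$, $\tau\in b$;
- (c) for every $\nu<\lambda$ there is $S\subseteq\lambda$ of cardinality $|\nu|$ such that $c$ is $0$ on all pairs from $S$.

**1.4 Claim.** If $\lambda$ is inaccessible, then some forcing of cardinality $\lambda$ adds a good $c$ and no new sequences of length $<\lambda$.

*Proof.* We use the familiar forcing for a coherent Souslin tree. Write $=^*$ for equality off a finite set. A condition is a sequence $\langle s_\sigma:\sigma\le\delta\rangle$, where $\delta<\lambda$, $s_\sigma:\sigma\to\omega$, and $s_\tau\restriction\sigma=^*s_\sigma$ for $\sigma<\tau\le\delta$. Call $s_\delta$ its top. The order is end-extension. The generic gives $c(\xi,\sigma)=s_\sigma(\xi)$, which satisfies (a). Observe:

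$(*)_1$ If $\delta<\delta'<\lambda$, $t:\delta'\to\omega$ and $t\restriction\delta=^*s_\delta$, then the condition has an extension with top $t$, obtained by filling in the restrictions of $t$.

$(*)_2$ Fewer than $\lambda$ successive extensions whose tops increase under inclusion have a common extension, whose top is the union of the tops.

By $(*)_1$, every extension of a condition with top $t$ has a further extension whose top includes $t$. With $(*)_2$ this gives strategic closure, so no sequence of length $<\lambda$ is added. Clause (c) follows by density, taking $t$ in $(*)_1$ to be $s_\delta$ followed by $\nu$ zeros.

For (b), fix $n$, a name for the family, and a condition. Using $(*)_1$, build successive extensions with tops $t_0\subseteq t_1\subseteq\cdots$, where $t_k:\delta_k\to\omega$, as follows. The $(k+1)$-st condition forces some $a_k\subseteq[\delta_k,\delta_{k+1})$ into the family, and $t_{k+1}$ is constantly $n+1$ on $a_k$. Take a common extension with top $t=\bigcup_kt_k$, and let $\delta=\sup_k\delta_k$.

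In a generic extension containing this condition, choose a member $b$ of the family above $\delta$. For each $\tau\in b$ we have $s_\tau\restriction\delta=^*t$. So $c$ is constantly $n+1$ on $a_k\times b$ for all large $k$. $\square_{1.4}$

Fix a good $c$ on a regular uncountable $\lambda$. Our conditions will be finite ordered decision diagrams, in the sense of computer science, which read the values of $c$.

**1.5 Definition.** 1) A finite $w\subseteq\lambda$ is *closed* if $\Delta(\sigma,\tau)\subseteq w$ for all $\sigma<\tau$ in $w$.

2) A *diagram* $p$ consists of a closed set $w^p$ and a finite set of *nodes*, each node $v$ having a *level* $\ell(v)\in w^p\cup\{\lambda\}$, such that:

- (i) exactly one node, called $\infty$, has level $\lambda$;
- (ii) every $v\ne\infty$ has successors $v^i$ $(i<\omega)$ with $\ell(v^i)>\ell(v)$, and the sequence $\langle v^i:i<\omega\rangle$ is eventually constant;
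- (iii) for every $\sigma\in w^p$, some node $v$ of level $\sigma$ has $v^0=\infty$.

Isomorphic diagrams on the same set are identified.

3) By downward induction on $\ell(v)$ define $f_v:w^p\to2$ by
$$f_v(\sigma)=\begin{cases}0&\text{if }\sigma<\ell(v),\\ 1&\text{if }\sigma=\ell(v),\\ f_{v^i}(\sigma)&\text{if }\sigma>\ell(v)\text{ and }i=c(\ell(v),\sigma).\end{cases}$$
Let $\mathcal F^p$ be the set of these functions. It contains $f_\infty=0$.

4) $\mathbb P_c$ is the set of diagrams, where $q$ extends $p$ if $w^p\subseteq w^q$ and $\mathcal F^p=\{f\restriction w^p:f\in\mathcal F^q\}$.

5) Given a generic $G$, let $X$ be the set of $f:\lambda\to2$ such that $f\restriction w^p\in\mathcal F^p$ for all $p\in G$. Let $A$ be the subalgebra of $\mathcal P(X)$ generated by the sets $x_\sigma=\{f\in X:f(\sigma)=1\}$ for $\sigma<\lambda$.

Every finite set has a finite closed superset. To see this, treat its elements from the largest downwards. On reaching $\sigma$, add $\Delta(\sigma,\tau)$ for each $\tau$ already treated. Only ordinals below $\sigma$ are added, so the process stops.

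We may always add a new level to a diagram by giving it one node, all of whose successors are $\infty$. The function of this node vanishes on the old levels. So each $\sigma$ belongs to $w^p$ for densely many $p$, and in constructing a common extension we need not make its set of levels closed.

By compactness, for $p\in G$ every member of $\mathcal F^p$ extends to a member of $X$. Hence an equation in the $x_\sigma$ $(\sigma\in w^p)$ holds in $A$ exactly when it holds at every $f\in\mathcal F^p$.

**1.6 Claim.** $\mathbb P_c$ has cardinality $\lambda$ and satisfies the c.c.c.

*Proof.* There are countably many diagrams on each $w$, which gives the cardinality. Consider uncountably many diagrams whose sets of levels form a $\Delta$-system with root $r$. Call a node a *root node* if its level is in $r\cup\{\lambda\}$.

In each diagram define a map $\rho$ onto the root nodes. If $v$ is a root node, $\rho(v)=v$. If $v$ has level $\xi\notin r\cup\{\lambda\}$, put $\rho(v)=\rho(v^{c(\xi,\zeta)})$ with $\zeta=\min(r\setminus\xi)$; if there is no such $\zeta$, put $\rho(v)=\infty$. Note that $\ell(\rho(v))\ge\ell(v)$.

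Up to isomorphism there are countably many possibilities for the following data: the root nodes with their levels, the maps $z\mapsto\rho(z^i)$ on them, and the set of root nodes $z$ with $z^0=\infty$. Choose $p\ne q$ with the same data, and identify their root nodes.

The nodes of the common extension are the pairs $(a,b)$, with $a$ from $p$ and $b$ from $q$, such that $\rho(a)=\rho(b)$. The level of $(a,b)$ is $\min(\ell(a),\ell(b))$. If $\ell(a)=\ell(b)$, then $a=b$ is a root node. If $\ell(a)<\ell(b)$, then $a$ is not a root node, since otherwise $\ell(b)\le\ell(\rho(b))=\ell(a)$. The successors are as follows.

- For a root node $z\neq\infty$, $(z,z)^i$ is the pair of the $i$-th successors of $z$ in $p$ and in $q$.
- If $\ell(a)<\ell(b)$, then $(a,b)^i=(a^i,b)$ when $\rho(a^i)=\rho(a)$, and $(a,b)^i=(a^i,\rho(a^i))$ otherwise.
- The case $\ell(b)<\ell(a)$ is symmetric.

Clauses (i) and (ii) are clear. For (iii) at a level in $r$, use $(z,z)$ with $z^0=\infty$. At a level in $w^p\setminus r$, use $(a,\rho(a))$ with $a^0=\infty$, and similarly for $q$.

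$\boxtimes$ $\quad f_{(a,b)}\restriction w^p=f_a$.

[Why? Use downward induction on the level $\xi$ of $(a,b)$, and let $\sigma\in w^p$. If $\xi=\ell(a)$ and $\sigma\le\xi$, the two values agree by definition. If $\xi=\ell(a)<\sigma$, use that the first coordinate of $(a,b)^i$ is $a^i$.

Otherwise $\xi=\ell(b)\in w^q\setminus r$, so $\xi\notin w^p$. For $\sigma<\xi$ both values are $0$. For $\sigma>\xi$ put $i=c(\xi,\sigma)$. If $\zeta=\min(r\setminus\xi)$ exists, then $i=c(\xi,\zeta)$, because $w^p$ is closed and $\xi\notin w^p$. So $\rho(b^i)=\rho(b)$. If $\zeta$ does not exist, then $\rho(b^i)=\infty=\rho(b)$. In either case $(a,b)^i=(a,b^i)$, and the induction hypothesis applies.]

Every node $a$ of $p$ occurs in the pair $(a,\rho(a))$. So the new diagram extends $p$, and by symmetry it extends $q$. $\square_{1.6}$

**1.7 Claim.** $\mathbb P_c$ forces:

1) $R_A$ is $\lambda$-unavoidable;

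2) $A$ has ideal-independent subsets of every cardinality $<\lambda$.

*Proof.* 1) Let $p$ force that $\langle\dot y_\alpha:\alpha<\lambda\rangle$ is a sequence in $A$. Choose $p_\alpha$ extending $p$, with set of levels $w_\alpha$, forcing that $\dot y_\alpha$ is a given Boolean term $t_\alpha$ in the $x_\sigma$, $\sigma\in w_\alpha$. After thinning out we may assume:

- $w_\alpha=r\cup u_\alpha$, and $r<u_\alpha<u_\beta$ for $\alpha<\beta$;
- the order isomorphism from $w_\alpha$ onto $w_\beta$ preserves $c$, carries $p_\alpha$ to $p_\beta$, and carries $t_\alpha$ to $t_\beta$.

If the $u_\alpha$ are empty, a single condition forces all the $\dot y_\alpha$ to be equal, and we are done. So assume they are nonempty. Let $n$ bound the values of $c$ on pairs from any one $w_\alpha$.

There is $\alpha$ such that for every $m$ some $\beta>\alpha$ has $c>m$ on $u_\alpha\times u_\beta$. Otherwise $\lambda$ many $\alpha$ fail for the same $m$, contrary to 1.3(b). Fix such an $\alpha$. Choose $\beta>\alpha$ and $m$ such that $c$ takes values in $(n,m]$ on $u_\alpha\times u_\beta$. Then choose $\gamma>\alpha$ with $c>m$ on $u_\alpha\times u_\gamma$. Clearly $\gamma\neq\beta$.

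Define a diagram $q$. Its nodes are those of $p_\alpha$, together with the copies $v_\beta$ in $p_\beta$ and $v_\gamma$ in $p_\gamma$ of each node $v$ with level in $u_\alpha$. These copies keep their successors from $p_\beta$ and $p_\gamma$. Nodes with level in $r$ keep their successors from $p_\alpha$. For $v$ with level in $u_\alpha$, the $i$-th successor is
$$\text{as in }p_\alpha\text{ if }i\le n,\qquad v_\beta\text{ if }n<i\le m,\qquad v_\gamma\text{ if }i>m.$$

Let $v$ be a node of $p_\alpha$, and let $f$ be its function in $p_\alpha$. In $q$ we still have $f_v\restriction w_\alpha=f$, since only values $i\le n$ are read. Let $\sigma\in u_\alpha$ have copy $\sigma'\in u_\beta$. We check that $f_v(\sigma')=f(\sigma)$. If $\ell(v)\in u_\alpha$, then $f_v(\sigma')=f_{v_\beta}(\sigma')=f(\sigma)$. If $\ell(v)\in r$, use $c(\ell(v),\sigma')=c(\ell(v),\sigma)$ and downward induction. The same holds for $\gamma$. Finally, $f_{v_\beta}$ vanishes outside $u_\beta$, and $f_{v_\gamma}$ vanishes outside $u_\gamma$.

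Identify $w_\alpha,w_\beta,w_\gamma$ by the order isomorphisms. The restrictions of the members of $\mathcal F^q$ to these three sets are then all the triples $(f,f,f)$ with $f\in\mathcal F^{p_\alpha}$, together with some triples $(0,f,0)$ and $(0,0,f)$ with $f\in\mathcal F^{p_\alpha}$. Hence $q$ extends $p_\alpha,p_\beta,p_\gamma$.

If $t_\alpha$ has value $0$ at the zero function, then $q$ forces $\dot y_\alpha=\dot y_\beta\cap\dot y_\gamma$. Otherwise it forces $\dot y_\alpha=\dot y_\beta\cup\dot y_\gamma$.

2) Let $S$ be as in 1.3(c), and let $\sigma\in S$. Given a finite $S_0\subseteq S\setminus\{\sigma\}$, take $p\in G$ with $S_0\cup\{\sigma\}\subseteq w^p$. Take a node $v$ of level $\sigma$ with $v^0=\infty$. Then $f_v(\sigma)=1$ and $f_v$ vanishes on $S_0$. So $x_\sigma\not\le\bigcup_{\tau\in S_0}x_\tau$. $\square_{1.7}$

**1.8 Conclusion.** Let $\lambda$ be inaccessible. Some forcing of cardinality $\lambda$ preserves all cofinalities and forces the following: $\lambda^{<\lambda}=\lambda$, and there is a Boolean algebra $A$ of cardinality $\lambda$ satisfying 1.7(1),(2). In particular $\mathrm{irr}(A)=s(A)=\mathrm{Inc}(A)=\mathrm{hd}(A)=\lambda$, and $A$ has no irredundant subset of cardinality $\lambda$.

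*Proof.* Force as in 1.4 and then with $\mathbb P_c$. The first step keeps $\lambda$ inaccessible. The second is c.c.c. of cardinality $\lambda$, so $\lambda^{<\lambda}=\lambda$ afterwards. Now apply 1.7 and 1.2. $\square_{1.8}$

**1.9 Remark.** This remark concerns the December 2000 version of [Sh:703] and uses its notation. Claim 1.2 there asserts that $\mathbb Q^1_{\mu,\lambda}$ preserves cardinals. Let $\chi$ be the first inaccessible above $\mu$, and let $\chi<\nu<\lambda$. Densely many conditions $p$ contain a free subalgebra $C$ on $\nu$ generators.

Given an extension $q$ of $p$ and an ultrafilter $u$ of $C$, extend $u$ to a homomorphism $h:B^q\to2$ and pick $\beta\in\chi\setminus w^q$. Embed $B^q$ in $B^q\times2$ by $b\mapsto(b,h(b))$, and put $x_\beta=(0,1)$. This is a condition, and it forces $u=\{b\in C:x_\beta\le b\}$. So $\chi$ is mapped onto the set of ground model ultrafilters of $C$, and all cardinals between $\chi$ and $\lambda$ are collapsed. The application there needs $\lambda$ to remain a limit cardinal, which 1.8 provides.

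## §2 Consistent inequality from one measurable

In 2.1–2.7, $\lambda$ is a regular uncountable cardinal with $\lambda^{<\lambda}=\lambda$.

For a set $u$ of ordinals, let $\mathbb B_u$ be the completion of the forcing of partial functions from $u$ to $\lambda$ of cardinality $<\lambda$. This forcing is $\lambda$-closed and $\lambda^+$-c.c. We regard $\mathbb B_u$ as a complete subalgebra of $\mathbb B_{u'}$ for $u\subseteq u'$. Each element is the join of at most $\lambda$ conditions. So it lies in some $\mathbb B_u$ with $|u|\le\lambda$, and these algebras are unchanged by forcing that adds no $\lambda$-sequences. Let $\dot g_\alpha$ name the generic value at $\alpha$, and let $\pi_\alpha$ be the projection to $\mathbb B_\alpha$.

**2.1 Definition.** Let $\nu>\lambda$ be inaccessible and $\mathbb B=\mathbb B_{\nu^+}$. For $\alpha<\nu^+$ and $b\in\mathbb B$ put
$$q_\alpha(b)=\bigwedge_{\gamma<\lambda}\pi_\alpha\big(b\wedge[\![\dot g_\alpha>\gamma]\!]\big).$$
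For $\nu\le\delta<\nu^+$ and finite $s=\{\alpha_1<\dots<\alpha_k\}\subseteq[\delta,\nu^+)$ put
$$Q^\delta_s=\pi_\delta\circ q_{\alpha_1}\circ\dots\circ q_{\alpha_k}.$$

Thus $q_\alpha(b)$ says that, given the generic below $\alpha$, the element $b$ is compatible with unboundedly many values of $\dot g_\alpha$.

**2.2 Claim.**

- (a) $Q^\delta_s$ preserves $1$ and joins of fewer than $\lambda$ elements. Also $Q^\delta_s(a\wedge b)=a\wedge Q^\delta_s(b)$ for $a\in\mathbb B_\delta$.
- (b) If $\delta\le\delta'$, $s\subseteq[\delta,\delta')$ and $s'\subseteq[\delta',\nu^+)$, then $Q^\delta_{s\cup s'}=Q^\delta_s\circ Q^{\delta'}_{s'}$.
- (c) If $s\subseteq s'$, then $Q^\delta_{s'}(b)\le Q^\delta_s(b)$.
- (d) If $b\in\mathbb B_u$, then $Q^\delta_s(b)=Q^\delta_{s\cap u}(b)\in\mathbb B_{u\cap\delta}$.

*Proof.* It is enough to check (a) for a single $q_\alpha$. Joins of fewer than $\lambda$ elements are preserved because $\lambda$ is regular in the extension by $\mathbb B_\alpha$, and the rest is clear. For (b) and (c), use $q_\alpha\circ\pi_\beta=q_\alpha$ for $\alpha<\beta$, and $q_\alpha(b)\le\pi_\alpha(b)$. For (d), note that if $b\in\mathbb B_u$, then $q_\alpha(b)\in\mathbb B_{u\cap\alpha}$, and $q_\alpha(b)=\pi_\alpha(b)$ when $\alpha\notin u$. $\square_{2.2}$

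**2.3 Definition.** 1) An element $b\in\mathbb B$ is *full* if $Q^\nu_s(b)=1$ for every finite $s\subseteq[\nu,\nu^+)$.

2) $\mathbb Q_\nu$ consists of the sets $F\subseteq\mathbb B$ of cardinality $<\nu$ all of whose finite meets are full. Larger sets are stronger conditions.

3) For $\nu\le\delta<\nu^+$, let $F\restriction\delta$ be the set of all $Q^\delta_s(b)$, where $b$ is a finite meet from $F$ and $s\subseteq[\delta,\nu^+)$ is finite.

The forcing $\mathbb Q_\nu$ is $\nu$-closed and has cardinality $\nu^+$. Two conditions are compatible exactly when their union is a condition.

**2.4 Claim.** Let $F\in\mathbb Q_\nu$.

1) $F\restriction\delta$ is a condition. If $E$ is a condition with $F\restriction\delta\subseteq E\subseteq\mathbb B_\delta$, then $E\cup F$ is a condition.

2) For each $b\in\mathbb B$ there is $a\in\mathbb B_\nu$ such that $F\cup\{a\leftrightarrow b\}$ is a condition.

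3) If $\nu\le\alpha<\beta<\nu^+$, then $F\cup\{[\![\dot g_\alpha<\dot g_\beta]\!]\}$ is a condition.

*Proof.* 1) By 2.2(d), $|F\restriction\delta|<\nu$. The set is downward directed by 2.2(c), and its members are full by 2.2(b),(d). If $e$ and $b$ are finite meets from $E$ and $F$ respectively, then
$$Q^\nu_s(e\wedge b)=Q^\nu_{s\cap\delta}\big(e\wedge Q^\delta_{s\setminus\delta}(b)\big)=1.$$

2) Below, $e,e'$ range over finite meets from $F$. Let $a=\bigwedge_{e,s}Q^\nu_s(e\wedge b)$. For all $e,e',s,s'$,
$$1=Q^\nu_{s\cup s'}(e\wedge e')\le Q^\nu_{s'}(e'\wedge b)\vee Q^\nu_s(e\wedge\neg b).$$
So $Q^\nu_s(e\wedge\neg b)\ge\neg a$, while $Q^\nu_s(e\wedge b)\ge a$. By 2.2(a), $Q^\nu_s(e\wedge(a\leftrightarrow b))=1$.

3) Let $d=[\![\dot g_\alpha<\dot g_\beta]\!]$. Then $q_\beta(\neg d)=0$. So if $\beta\in s$, we have $Q^\nu_s(\neg d)=0$ and hence $Q^\nu_s(e\wedge d)=Q^\nu_s(e)=1$. The other $s$ follow by 2.2(c). $\square_{2.4}$

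**2.5 Claim.** Let $R\subseteq\lambda^n$ be $\lambda$-unavoidable. For $\alpha<\nu^+$ let $F_\alpha\in\mathbb Q_\nu$, and let $\dot y_\alpha$ be a $\mathbb B$-name for an element of $\lambda$. Then for some $\alpha_0<\dots<\alpha_{n-1}$,
$$F_{\alpha_0}\cup\dots\cup F_{\alpha_{n-1}}\cup\big\{[\![(\dot y_{\alpha_0},\dots,\dot y_{\alpha_{n-1}})\in R]\!]\big\}$$
is a condition. In particular, taking $R=\lambda^2$, $\mathbb Q_\nu$ is $\nu^+$-c.c.

*Proof.* Identify a name $\dot y$ with $\langle[\![\dot y=y]\!]:y<\lambda\rangle$. Each pair $(F_\alpha,\dot y_\alpha)$ depends on fewer than $\nu$ coordinates. Apply the $\Delta$-system lemma, count isomorphism types, and renumber. We obtain ordinals $\nu\le\delta=\delta_0\le\dots\le\delta_n<\nu^+$ and sets $r\subseteq\delta$ and $u_k\subseteq[\delta_k,\delta_{k+1})$, for $k<n$, such that:

- $F_k$ and $\dot y_k$ depend only on $r\cup u_k$;
- the order isomorphism from $r\cup u_0$ onto $r\cup u_k$ carries $(F_0,\dot y_0)$ to $(F_k,\dot y_k)$.

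Put $e=[\![(\dot y_0,\dots,\dot y_{n-1})\in R]\!]$. Let $b_0$ be a finite meet from $F_0$, let $s_0\subseteq u_0$ be finite, and let $b_k,s_k$ be their copies. It suffices to prove

$$(*)\qquad Q^\delta_{s_0\cup\dots\cup s_{n-1}}(b_0\wedge\dots\wedge b_{n-1}\wedge e)\ \ge\ Q^\delta_{s_0}(b_0).$$

Indeed, for finite $s\subseteq[\nu,\delta)$, applying $Q^\nu_s$ to the right side gives $1$. By 2.2(b)–(d), every finite meet from the proposed condition is then full.

Let $G$ be generic for $\mathbb B_\delta$. In $V[G]$, call a set $Y=\dot Y^G\subseteq\lambda$ *positive* if
$$Q^\delta_{s_0}(b_0\wedge[\![\dot y_0\in\dot Y]\!])\in G.$$
By 2.2(a), this does not depend on the name $\dot Y$, and a union of fewer than $\lambda$ non-positive sets is non-positive. The isomorphisms extend by the identity on $\delta$, so replacing the index $0$ by $k$ gives the same notion. Define $R_n=R$ and, for $k<n$,
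$$R_k=\{\bar y\in\lambda^k:\{y:\bar y^\frown\langle y\rangle\in R_{k+1}\}\text{ is positive}\}.$$
Let $\dot R_k$ be the corresponding $\mathbb B_\delta$-names. Then
$$Q^{\delta_k}_{s_k}\big(b_k\wedge[\![(\dot y_0,\dots,\dot y_k)\in\dot R_{k+1}]\!]\big)=[\![(\dot y_0,\dots,\dot y_{k-1})\in\dot R_k]\!].$$

[Why? By 2.2(a), we may check this below each element $[\![(\dot y_0,\dots,\dot y_{k-1})=\bar y]\!]$ of $\mathbb B_{\delta_k}$. There the argument of $Q^{\delta_k}_{s_k}$ can be replaced by $b_k\wedge[\![\bar y^\frown\langle\dot y_k\rangle\in\dot R_{k+1}]\!]$, which lies in $\mathbb B_{\delta\cup u_k}$. On that algebra $Q^{\delta_k}_{s_k}=Q^\delta_{s_k}$, so the definition of $R_k$ applies.]

By 2.2(a),(b), the left side of $(*)$ is therefore $[\![\langle\rangle\in\dot R_0]\!]$.

Suppose $(*)$ fails. Take $G$ containing $Q^\delta_{s_0}(b_0)$ such that $\langle\rangle\notin R_0$. Then $\lambda$ itself is positive. In $V[G]$ choose $y_\xi$ $(\xi<\lambda)$ recursively so that, for each $k\le n$, no $k$-tuple with increasing indices lies in $R_k$. This is possible because at each step we need only avoid fewer than $\lambda$ non-positive sets. The sequence shows that $R$ is not $\lambda$-unavoidable in $V[G]$, contrary to 1.2(3). $\square_{2.5}$

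**2.6 Claim.** Suppose $\kappa>\lambda$ is measurable and $2^\kappa=\kappa^+$. Let $\mathbb P_\kappa$ be the Easton support iteration that forces with $\mathbb Q_\nu$ at every Mahlo $\nu\in(\lambda,\kappa)$. Let $V_1=V[G_\kappa]$ be a generic extension by it. Let $H$ be generic over $V_1$ for $\mathbb Q=\mathbb Q_\kappa^{V_1}$, and put $V_2=V_1[H]$. Then in $V_2$, $\kappa$ is measurable and $2^\kappa=\kappa^+$.

*Proof.* We use Silver's lifting method, with Magidor's device of partial master conditions; see [Cu]. The forcing $\mathbb P_\kappa$ is $\kappa$-c.c. of cardinality $\kappa$, and $\kappa$ is inaccessible in $V_1$. The forcing $\mathbb Q$ is $\kappa^+$-c.c. of cardinality $\kappa^+$. So $2^\kappa=\kappa^+$ in $V_1$ and in $V_2$.

Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Since $M[G_\kappa]$ is closed under $\kappa$-sequences in $V_1$, stage $\kappa$ of $j(\mathbb P_\kappa)$ is $\mathbb Q$. By the chain condition, $M[G_\kappa*H]$ is closed under $\kappa$-sequences in $V_2$. The rest of $j(\mathbb P_\kappa)$ is $\kappa^+$-closed and has only $|j(\kappa)|=\kappa^+$ maximal antichains in $M[G_\kappa*H]$. So in $V_2$ we can build a generic for it. This lifts $j$ to $j:V_1\to M_1$, with $M_1$ closed under $\kappa$-sequences in $V_2$.

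Put $\mathcal H=\bigcup H$. By 2.4(1) and genericity, $F\restriction\delta\subseteq\mathcal H$ whenever $F\in H$. List the nice $\mathbb Q$-names for subsets of $\kappa$ as $\langle\dot X_\zeta:\zeta<\kappa^+\rangle$. We build increasing $E_\zeta\in j(\mathbb Q)$, for $\zeta<\kappa^+$, such that:

- (i) $E_\zeta\cup j(F)$ is a condition for every $F\in H$;
- (ii) $E_{\zeta+1}$ decides "$\kappa\in j(\dot X_\zeta)$".

Start with $\emptyset$, and take unions at limits; these belong to $M_1$ by closure.

Given $E_\zeta$, fix for each $\xi<\kappa$ a maximal antichain of $\mathbb Q$ deciding "$\xi\in\dot X_\zeta$". Choose $\delta\in[\kappa,\kappa^+)$ such that all members of these antichains are subsets of $\mathbb B_\delta$ and $E_\zeta\subseteq j(\mathbb B_\delta)$. This is possible by the chain condition, and because $j[\kappa^+]$ is cofinal in $j(\kappa^+)$.

The set $m=j[\mathcal H\cap\mathbb B_\delta]$ has cardinality at most $\kappa$, so $m\in M_1$. By (i), $E_\zeta\cup m$ is a condition. By elementarity it is compatible with some $E'\subseteq j(\mathbb B_\delta)$ deciding "$\kappa\in j(\dot X_\zeta)$". Put $E_{\zeta+1}=E_\zeta\cup m\cup E'$. For $F\in H$ we have
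$$j(F)\restriction j(\delta)=j[F\restriction\delta]\subseteq m.$$
So 2.4(1), applied in $M_1$, gives (i).

Let $\mathcal U$ consist of the sets $\dot X^H$ such that some $E_\zeta\cup j(F)$, with $F\in H$, forces $\kappa\in j(\dot X)$. These conditions form a directed family, and any fewer than $\kappa$ statements of this form are decided by a single $E_\zeta$. Hence $\mathcal U\in V_2$ is a well-defined nonprincipal $\kappa$-complete ultrafilter on $\kappa$. $\square_{2.6}$

Recall that an ultrafilter is *$(\omega,\nu)$-regular* if it contains $\nu$ sets such that each point lies in only finitely many of them. An ultrafilter on $\kappa$ is *regular* if it is $(\omega,\kappa)$-regular.

**2.7 Theorem.** Suppose $\kappa>\lambda$ is measurable and $2^\kappa=\kappa^+$. There is a $\lambda$-closed forcing extension $W$, preserving $\lambda^+$, $\kappa$ and $\kappa^+$, with a uniform ultrafilter $D$ on $\kappa$ such that:

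- $(\alpha)$ $|\lambda^\kappa/D|=\kappa^+$;
- $(\beta)$ for every $R\subseteq\lambda^n$ in $V$ that is $\lambda$-unavoidable, the relation $R^\kappa/D$ is $\kappa^+$-unavoidable in $W$;
- $(\gamma)$ $D$ is not $(\omega,\lambda^+)$-regular.

*Proof.* Let $V_1,H,\mathcal H,V_2$ be as in 2.6, and let $\mathbb B=\mathbb B_{\kappa^+}$. No $\lambda$-sequences have been added so far. Let $G\subseteq\mathbb B_\kappa$ be generic over $V_2$, and put
$$W=V_2[G]=V_1[H\times G].$$
Then $\lambda^+,\kappa,\kappa^+$ are preserved, and $2^\kappa=\kappa^+$ in $W$.

A full element is compatible with every nonzero element of $\mathbb B_\kappa$. So $G\cup\mathcal H$ generates a proper filter $U$ on $\mathbb B$. By 2.4(2) and genericity, $U$ is an ultrafilter.

In $V_2$, let $i:V_2\to N$ be the ultrapower by a normal measure on $\kappa$. As $N$ is closed under $\lambda$-sequences, $i(\mathbb B_\kappa)=\mathbb B_{i(\kappa)}$, and $i\restriction\mathbb B_\kappa$ is the inclusion. Identify $\mathbb B_{i(\kappa)}$ with $\mathbb B$ through a bijection from $i(\kappa)$ onto $\kappa^+$ that fixes $\kappa$ pointwise. Define
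$$D=\{\dot X^G:\dot X\in V_2\text{ names a subset of }\kappa\text{ and }[\![\kappa\in i(\dot X)]\!]\in U\}.$$
Since $i[G]=G\subseteq U$, this does not depend on the names chosen. It is a uniform ultrafilter on $\kappa$.

To a name $\dot f$ for a function from $\kappa$ to $\lambda$, associate the $\mathbb B$-name $\dot y_f$ for $i(\dot f)(\kappa)$. For $R\subseteq\lambda^n$ in $V$ we have $i(R)=R$, so

$$\boxtimes\qquad (f_0/D,\dots,f_{n-1}/D)\in R^\kappa/D\iff[\![(\dot y_{f_0},\dots,\dot y_{f_{n-1}})\in R]\!]\in U.$$

Every $\mathbb B$-name $\dot y$ for an element of $\lambda$ arises in this way. Indeed, it is a $\lambda$-sequence of Boolean values, so it belongs to $N$ and equals $i(h)(\kappa)$ for some $\kappa$-sequence $h$ of $\mathbb B_\kappa$-names. Let $\dot f(\xi)=h(\xi)$.

$(\alpha)$ By 2.4(3) and $\boxtimes$, the names $\dot g_\alpha$ $(\kappa\le\alpha<\kappa^+)$ give $\kappa^+$ distinct elements. The upper bound is $\lambda^\kappa=\kappa^+$.

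$(\beta)$ The relation $R$ is still $\lambda$-unavoidable in $V_1$. By $\boxtimes$, a counterexample yields a $\kappa^+$-sequence of $\mathbb B$-names, each in $V_1$, such that no tuple with increasing indices has its $R$-value in $U$. Suppose $(F,a)\in\mathbb Q\times\mathbb B_\kappa$ forces this over $V_1$.

For $\alpha<\kappa^+$, choose an extension $(F_\alpha,a_\alpha)$ deciding the $\alpha$-th name to be $\dot y_\alpha$. Since $|\mathbb B_\kappa|=\kappa$, we may assume that all $a_\alpha$ equal some $a'$. Let $F'$ be the condition given by 2.5. Then $(F',a')$ extends $(F,a)$ and forces the $R$-value of a tuple with increasing indices into $U$, a contradiction.

$(\gamma)$ A family witnessing regularity gives a function $w$ from $\kappa$ to finite subsets of $\lambda^+$, with $\{\xi:\zeta\in w(\xi)\}\in D$ for all $\zeta<\lambda^+$. Now $i(\dot w)(\kappa)$ is a $\mathbb B$-name for a finite subset of $\lambda^+$. By the $\lambda^+$-c.c., some $\zeta<\lambda^+$ has $[\![\zeta\in i(\dot w)(\kappa)]\!]=0$, a contradiction. $\square_{2.7}$

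**2.8 Theorem.** Assume GCH. Let $\kappa$ be measurable and let $\lambda<\kappa$ be inaccessible. Then some forcing extension preserves $\kappa$, $\kappa^+$ and all cofinalities $\le\lambda$, and contains a Boolean algebra $A$ of cardinality $\lambda$ and an ultrafilter $D$ on $\kappa$ such that, for each $\mathrm{inv}\in\{\mathrm{irr},s,\mathrm{Inc},\mathrm{hd}\}$,
$$\mathrm{inv}(A)=\lambda,\qquad \mathrm{inv}(A^\kappa/D)=\kappa<\kappa^+=|\mathrm{inv}(A)^\kappa/D|.$$
If $\lambda$ is the first inaccessible, it is the first weakly inaccessible of the extension.

*Proof.* First force as in 1.8. This forcing has cardinality $<\kappa$, so $\kappa$ stays measurable and $2^\kappa=\kappa^+$. Take the universe of $A$ to be $\lambda$, and apply 2.7.

The ideal-independent subsets of $A$ survive, so $\mathrm{inv}(A)=\lambda$ by 1.2(2). By $(\alpha)$, $|\lambda^\kappa/D|=\kappa^+$. By $(\beta)$ and Łoś's theorem, $R_{A^\kappa/D}$ is $\kappa^+$-unavoidable. So $\mathrm{inv}(A^\kappa/D)\le\kappa$ by 1.2(1).

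A linear order of cardinality $\kappa^+$ has a proper initial segment of cardinality at least $\kappa$. So some $f:\kappa\to\lambda$ has $|\prod_\xi f(\xi)/D|\ge\kappa$. Choose ideal-independent sets $X_\xi\subseteq A$ with $|X_\xi|=|f(\xi)|$. Then $\prod_\xi X_\xi/D$ is ideal-independent, and 1.2(2) gives $\mathrm{inv}(A^\kappa/D)\ge\kappa$. $\square_{2.8}$

**2.9 Remark.** 1) GCH adds no consistency strength, since it holds in the canonical inner model for a measurable.

2) The same $D$ gives the inequality for length. By [MgSh], the free product of the interval algebras of the ordinals below $\lambda$ has length $\lambda$, not attained. Apply 2.7$(\beta)$ to the relation "equal or incomparable".

3) Our $D$ is countably incomplete, and $\kappa$ is weakly inaccessible in $W$. We do not treat the variants in [Sh:703] where $D$ is a normal measure or the index set is $\omega_1$.

## §3 Necessity of the assumptions

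The next claim is a theorem of ZFC. Its first two parts adapt observations on length in [MgSh], and the fact that regular ultrafilters give no examples goes back to Peterson [Pe]. We use McKenzie's theorem that a maximal irredundant set generates a dense subalgebra [Ko, 4.23].

**3.1 Claim.** Let $D$ be an ultrafilter on $\kappa$ and let $\lambda_i=\mathrm{irr}(B_i)$ for $i<\kappa$. Suppose that
$$\mu:=\mathrm{irr}\Big(\prod_{i<\kappa}B_i/D\Big)<\Big|\prod_{i<\kappa}\lambda_i/D\Big|.$$
Then:

1) $|\prod_i\lambda_i/D|=\mu^+$;

2) for $D$-almost all $i$, $\lambda_i$ is weakly inaccessible but not strong limit, and $\mathrm{irr}(B_i)$ is not attained;

3) $D$ is not regular.

*Proof.* An ultraproduct of irredundant sets is irredundant. So for almost all $i$ the supremum $\mathrm{irr}(B_i)$ is not attained. For such $i$, $\lambda_i$ is a limit cardinal. It is uncountable, because an infinite algebra has an infinite disjoint family, and such a family is irredundant.

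For the same reason, every proper initial segment of $L=\prod_i(\lambda_i,<)/D$ has cardinality at most $\mu$. Hence $L$ has cardinality and cofinality $\mu^+$, proving (1).

If almost all $\lambda_i$ were singular, $L$ would have a cofinal subset isomorphic to its proper initial segment $\prod_i\mathrm{cf}(\lambda_i)/D$, which is impossible. By McKenzie's theorem, $B_i$ has a dense subalgebra of some cardinality $\theta_i<\lambda_i$. Then $\lambda_i\le|B_i|\le2^{\theta_i}$. This proves (2).

Suppose $D$ is regular. Choose finite sets $w_i\subseteq\kappa$ with $\{i:\xi\in w_i\}\in D$ for each $\xi<\kappa$. Choose $f\in\prod_i\lambda_i$ with infinite values and $|\prod_if(i)/D|=\mu$. After fixing representatives, the map
$$\langle g_\xi/D:\xi<\kappa\rangle\mapsto\big\langle\langle g_\xi(i):\xi\in w_i\rangle:i<\kappa\big\rangle/D$$
embeds $(\prod_if(i)/D)^\kappa$ in $\prod_if(i)^{w_i}/D$. So $\mu^\kappa=\mu$.

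Let $\lambda$ be the least cardinal with $\{i:\lambda_i\le\lambda\}\in D$. By (2), $\lambda$ is a limit cardinal. Each cardinal $\nu<\lambda$ embeds in a proper initial segment of $L$, so $\lambda\le\mu$. Then $\mu^+=|L|\le\lambda^\kappa\le\mu$, a contradiction. $\square_{3.1}$

So in 2.8 the gap is as large as possible, and $A$ can be as small as possible. Also, the inequality for irr never holds under GCH.

We now use Donder's theorem [Do, Theorems 4.1 and 4.5], also quoted in [JiSh] and [Us]. Suppose there is no inner model with a measurable cardinal, and let $D$ be a uniform ultrafilter on $\kappa$. Then $D$ is $(\omega,\nu)$-regular for all $\nu<\kappa$. Moreover, $D$ is regular if $\kappa$ is singular or $(\kappa^+)^K=\kappa^+$, where $K$ is the Dodd–Jensen core model.

**3.2 Conclusion.** Suppose $\mathrm{irr}(\prod_{i<\kappa}B_i/D)<|\prod_{i<\kappa}\mathrm{irr}(B_i)/D|$, where without loss of generality $D$ is uniform. Then there is an inner model with a measurable cardinal, unless

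$(\dagger)$ $\kappa$ is regular, $(\kappa^+)^K<\kappa^+$, and $D$ is a non-regular ultrafilter that is $(\omega,\nu)$-regular for all $\nu<\kappa$.

The existence of an example for which $(\dagger)$ fails is equiconsistent with a measurable cardinal.

*Proof.* The first assertion follows from 3.1(3) and Donder's theorem. For the second, the example of 2.8 violates $(\dagger)$ by 2.7$(\gamma)$. $\square_{3.2}$

**3.3 Remark.** We have not proved the equiconsistency without the proviso $(\dagger)$. It would follow if Donder's assumption $(\kappa^+)^K=\kappa^+$ could be removed, and we do not know whether it can.

## References

[Cu] J. Cummings, Iterated forcing and elementary embeddings, in *Handbook of Set Theory*, Springer, 2010, 775–883.

[Do] H.-D. Donder, Regularity of ultrafilters and the core model, *Israel J. Math.* 63 (1988), 289–322.

[HLSh] B. Hart, C. Laflamme and S. Shelah, Models with second order properties V: a general principle, *Ann. Pure Appl. Logic* 64 (1993), 169–194. arXiv:math/9311211.

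[JiSh] R. Jin and S. Shelah, Possible size of an ultrapower of $\omega$, *Arch. Math. Logic* 38 (1999), 61–77. arXiv:math/9801153.

[Ko] S. Koppelberg, *Handbook of Boolean Algebras*, Vol. 1, North-Holland, 1989.

[MgSh] M. Magidor and S. Shelah, Length of Boolean algebras and ultraproducts, *Math. Japonica* 48 (1998), 301–307. arXiv:math/9805145.

[M2] J. D. Monk, *Cardinal Invariants on Boolean Algebras*, Progress in Mathematics 142, Birkhäuser, 1996.

[Pe] D. Peterson, Cardinal functions on ultraproducts of Boolean algebras, *J. Symbolic Logic* 62 (1997), 43–59.

[Sh:703] S. Shelah, On ultraproducts of Boolean algebras and irr, *Arch. Math. Logic* 42 (2003), 569–581. arXiv:math/0012171.

[ShSi] S. Shelah and O. Spinas, On incomparability and related cardinal functions on ultraproducts of Boolean algebras. arXiv:math/9903116.

[Us] T. Usuba, Monotonicity of the ultrafilter number function. arXiv:2501.14988.
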